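\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\bigoinf}{\mathcal{O}_{\infty}}
\newcommand{\Wi}{\mathcal{W}}
\newcommand{\Fa}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\kn}{\Bigl(\frac{k}{2\pi}\Bigr)^{n}}

\title{A short construction of the quantization\\ of compact symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

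\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Charles's theorem that a compact prequantized symplectic manifold carries finite rank projectors with a complete Bergman-type expansion. The proof uses Taylor's formula in one variable, one Gaussian integral and the polynomial interpolation of a step function. It needs neither an operator algebra nor a spectral gap. The basic properties of Berezin-Toeplitz operators follow from the same computation.
\end{abstract}

Berezin-Toeplitz quantization of a K\"ahler manifold rests on the asymptotics of the Bergman kernel. On a general symplectic manifold, one must first produce projectors whose kernels behave in the same way. This was done by microlocal methods in \cite{BoGu}, \cite{ShZe}, and through Dirac operators and Laplacians in \cite{DaLiMa}, \cite{MaMa}. The most elementary construction known to us is that of Charles \cite{Ch16}. He builds a filtered algebra of Gaussian kernels, establishes its symbolic calculus, and uses it to correct an approximate projector into a true one.

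This note shows that the existence theorem can be reached directly. We only need to know how one explicit operator acts on a Gaussian times a polynomial. An inequality valid for every self-adjoint operator with a smooth kernel does the rest.

\section{Statement of the results}

The data are a compact symplectic manifold $(M,\omega)$ of dimension $2n$, a compatible almost complex structure $j$, a Hermitian line bundle $L$ with a Hermitian connection $\nabla$ of curvature $\frac1i\omega$, and a Hermitian vector bundle $A$. We write $A_k=L^k\otimes A$ and $T^{1,0}M=\ker(j-i)$, and we integrate against $\mu=\omega^n/n!$.

We identify an operator on sections of $A_k$ with its Schwartz kernel, whose value at $(x,y)$ is a map $A_{k,y}\to A_{k,x}$. A family of kernels indexed by $k\geqslant1$ is $\bigo(k^p)$ if its pointwise operator norm is at most $Ck^p$ on $M^2$. It is in $\bigoinf(k^p)$ if, in fixed local unitary frames of $L$ and $A$, its derivatives of order $q$ are locally $\bigo(k^{p+q})$ for every $q$. We often omit the index $k$.

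\subsection*{Existence of the projector}

The following is Theorem 1.1 of \cite{Ch16}.

\begin{theo}\label{theo:main}
There are finite dimensional subspaces $\Hi_k\subset\Ci(M,A_k)$ whose orthogonal projectors $\Pi_k$ are in $\bigoinf(k^n)$ and satisfy, for every $m\in\N$,
\begin{equation}\label{eq:main}
\Pi_k=\kn E^k\sum_{\ell\in\Z\cap[-m,m/2]}k^{-\ell}\sigma_\ell+\bigo\bigl(k^{n-(m+1)/2}\bigr).
\end{equation}
Here $E\in\Ci(M^2,L\boxtimes\overline L)$ and $\sigma_\ell\in\Ci(M^2,A\boxtimes\overline A)$ have these properties.
\begin{itemize}
\item[(i)] $E(x,x)=1$, $E(y,x)=\overline{E(x,y)}$, and $|E|<1$ off the diagonal. For every $Z\in\Ci(M,T^{1,0}M)$, the section $(\nabla_{\overline Z}\boxtimes\id)E$ vanishes to second order on the diagonal.
\item[(ii)] $\sigma_0(x,x)=\id_{A_x}$, and $\sigma_\ell$ vanishes to order $-3\ell$ on the diagonal when $\ell<0$.
\end{itemize}
\end{theo}

\begin{rem}
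In the arXiv statement of the theorem, the factor $k^n$ is missing from the remainder. This is a misprint, since the factor is present in \cite[Section 3.2]{Ch16}, on which the proof relies. Without it, the case $m=0$ would give $\dim\Hi_k=k^2/2+o(1)$ for the hyperplane bundle of $\C P^2$, which is impossible for odd $k$. \qed
\end{rem}

The spaces are explicit. Let $d$ be the distance of the metric $\langle\cdot,\cdot\rangle=\omega(\cdot,j\cdot)$, and choose a Hermitian connection on $A$. Fix $\epsilon>0$ with $5\epsilon$ below the injectivity radius, and $\rho\in\Ci_0((-\epsilon,\epsilon))$ with $0\leqslant\rho\leqslant1$ and $\rho=1$ on $[-\epsilon/2,\epsilon/2]$. For $d(x,y)<5\epsilon$, let $\tau(x,y)$, $\tau^A(x,y)$ and $\tau_k(x,y)$ be the parallel transports in $L$, $A$ and $A_k$ along the shortest geodesic from $y$ to $x$. Set
\begin{equation}\label{eq:def}
E=\rho(d)\,e^{-d^2/4}\,\tau,\qquad P=\kn\rho(d)\,e^{-kd^2/4}\,\tau_k .
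\end{equation}
The operator $P$ is self-adjoint. For every $k$, we take for $\Hi_k$ \emph{the sum of the eigenspaces of $P$ with eigenvalue greater than $1/2$}.

Two facts prove the theorem. First, $P$ acts on Gaussians times polynomials as a formal series whose first term is idempotent. So each application of $P-P^2$ gains a factor $k^{-1/2}$. Second, there are universal polynomials $\chi_N$ such that the kernels satisfy
$$\sup|\Pi-\chi_N(P)|\leqslant C_N\sup|(P-P^2)^N|^2 ,$$
whatever the spectrum of $P$ may be.

\subsection*{Toeplitz operators}

Let $(\Hi_k)$ be any family as in Theorem \ref{theo:main}. A \emph{Toeplitz operator} is a family $T=\Pi f(\cdot,k)\Pi+R$, where $f(\cdot,k)\sim\sum_{\ell\geqslant0}k^{-\ell}f_\ell$ in $\Ci(M,\End A)$, $R=\Pi R\Pi$ and $\|R\|=\bigo(k^{-\infty})$. Its \emph{principal symbol} is $f_0$. We define $X_f$ by $\omega(X_f,\cdot)=df$ and put $\{f,g\}=\omega(X_f,X_g)$. Our computation also gives Theorems 1.3 and 1.4 of \cite{Ch16}.

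\begin{theo}\label{theo:toep}
\begin{itemize}
\item[(a)] A Toeplitz operator $T$ determines the $f_\ell$, and every sequence $(f_\ell)$ occurs. One has $\|T\|=\bigo(k^{-\ell})$ if and only if $f_0=\dots=f_{\ell-1}=0$. Moreover
$$\|T\|=\sup|f_0|+\bigo(k^{-1}),\qquad T(y,y)=\kn\bigl(f_0(y)+\bigo(k^{-1})\bigr).$$
\item[(b)] If $T$ and $S$ are Toeplitz operators with principal symbols $f$ and $g$, then $TS$ is one with principal symbol $fg$. If $f$ and $g$ are scalar, $ik[T,S]$ is one with principal symbol $\{f,g\}$.
\end{itemize}
\end{theo}

\subsection*{Comparison with other approaches}

The closest work is \cite{Ch16}, and several ideas come from there: taking a spectral projector of a Gaussian approximate projector, approximating it by polynomials, and bounding the kernel of a product of three operators as in \eqref{eq:CS}. A section $E$ built from parallel transport also appears there. Section \ref{sec:toep} follows the same paper's characterization of Toeplitz operators by their symbols.

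The difference lies in what has to be proved. Before constructing $\Pi$, that paper studies sections attached to a Lagrangian submanifold, shows that their coefficients are determined by their asymptotics, and proves a composition theorem in adapted coordinates on $M^3$. It then computes the symbol product, estimates operator norms and localizes the spectrum of $P$. None of these steps occurs in our proof of Theorem \ref{theo:main}. We work with formal series, on which $P$ acts by a fixed linear map, so no uniqueness statement is needed. The interpolation inequality replaces the norm estimates and the spectral gap.

Rescaling in normal coordinates, with polynomials of degree at most $3r$ at order $r$, is familiar from \cite{DaLiMa} and \cite{MaMa}. Perturbation of the Bargmann projector is used in the K\"ahler case in \cite{HKSX}. The integral $B$ below serves to define symbols in \cite{Ch21}, which relies on the larger algebra of \cite{Ch24}. Szeg\H{o} projectors can also be obtained by functional calculus within the Heisenberg calculus, see for instance \cite{CrRe}. The polynomials $\chi_N$ are the classical ones that lift idempotents modulo a nilpotent ideal.

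\subsection*{Outline of the paper}

Section \ref{sec:prelim} contains the local computations, and Section \ref{sec:P} describes the action of $P$. Theorem \ref{theo:main} is proved in Section \ref{sec:proj}. Section \ref{sec:toep}, which is not needed for it, recovers the composition law of \cite{Ch16} and proves Theorem \ref{theo:toep}. Beyond elementary Riemannian geometry, we use only the spectral theorem for compact self-adjoint operators and Borel's lemma.

\section{On a class of amplitudes}\label{sec:prelim}

Throughout, $y\in M$ is a base point and all estimates are uniform in $y$. For $\xi,\eta\in T_yM$ we write
$$x=\exp_y\xi,\qquad z=\exp_y\eta,\qquad w=(\xi,\eta).$$
We denote by $u,v\in\C^n$ the coordinates of $\xi,\eta$ in a complex basis of $(T_yM,j)$ for which $\omega_y=i\sum du_\nu\wedge d\bar u_\nu$. Thus
\begin{equation}\label{eq:herm}
u\cdot\bar v=\tfrac12\bigl(\langle\xi,\eta\rangle-i\omega(\xi,\eta)\bigr).
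\end{equation}

\subsection{The section $E$}

In the chart $\exp_y$, let $s$ be a unitary frame of $L$ that is parallel along the rays, and write $\nabla s=-i\theta\otimes s$. Then $d\theta=\omega$ and $\theta$ vanishes on the radial vector field. Poincar\'e's formula gives
\begin{equation}\label{eq:theta}
\theta_\xi=\int_0^1t\,\omega_{t\xi}(\xi,\cdot)\,dt=\tfrac12\omega_y(\xi,\cdot)+\bigo(|\xi|^2).
\end{equation}

\begin{lemme}\label{lem:E}
The section $E$ of \eqref{eq:def} satisfies (i).
\end{lemme}

\begin{proof}
Only the last condition needs checking. Near $y$, the section $E(\cdot,y)$ is a constant multiple of $e^{-|\xi|^2/4}s$. By \eqref{eq:herm} and \eqref{eq:theta}, its covariant derivative is $(-\bar u\cdot du+\bigo(|\xi|^2))\otimes E$. Finally $du(\overline Z)=\bigo(|\xi|)$, since it vanishes at $\xi=0$.
\end{proof}

\begin{lemme}\label{lem:triangle}
On $\Omega=\{|\xi|,|\eta|\leqslant2\epsilon\}\subset TM\oplus TM$, we have
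$$e^{-(d(x,z)^2+d(z,y)^2)/4}\,\tau(x,z)\tau(z,y)=e^{-\varphi(w)}\,\tau(x,y),$$
where $\varphi$ is smooth, $\re\varphi\geqslant|w|^2/12$ and $\varphi=\frac14|\xi|^2-(u-v)\cdot\bar v+\bigo(|w|^3)$.
\end{lemme}

\begin{proof}
The shortest geodesic $\gamma:[0,1]\to M$ from $z$ to $x$ stays in the chart and depends smoothly on $(y,w)$. The identity holds with
$$\varphi=\tfrac14\bigl(d(x,z)^2+|\eta|^2\bigr)-i\int_\gamma\theta .$$
The bound on $\re\varphi$ follows from $|\xi|\leqslant d(x,z)+|\eta|$. In the chart, $\dot\gamma=\bigo(|w|)$, so the geodesic equation gives $\ddot\gamma=\bigo(|w|^2)$. Hence
\begin{equation}\label{eq:geod}
\dot\gamma=\xi-\eta+\bigo(|w|^2),\qquad\gamma(t)=\eta+t(\xi-\eta)+\bigo(|w|^2).
\end{equation}
Modulo $\bigo(|w|^3)$, we get $d(x,z)^2=|\xi-\eta|^2$ and, by \eqref{eq:theta}, $\int_\gamma\theta=-\frac12\omega(\xi,\eta)$. Now apply \eqref{eq:herm}.
\end{proof}

\subsection{Amplitudes and Taylor's formula}

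Let $V$ be $TM$ or $TM\oplus TM$, and let $r\in\N$. An \emph{amplitude of weight $r$} on $V$ is a sum
$$a=\sum_{\ell\in\Z\cap[-r,r/2]}k^{-\ell}p_\ell ,$$
where $p_\ell:V_y\to\End A_y$ is a homogeneous polynomial of degree $r-2\ell$, smooth in $y$. So a vector counts for $1$, the factor $k^{-1}$ counts for $2$, and the degree in $k$ is at most the weight. Weights add under products. Since $k^{-\ell}|w|^{r-2\ell}=k^{-r/2}|k^{1/2}w|^{r-2\ell}$, we have for every $\delta>0$
\begin{equation}\label{eq:size}
|a(w)|\,e^{-\delta k|w|^2}\leqslant Ck^{-r/2},\qquad w\in V.
\end{equation}

\begin{lemme}\label{lem:taylor}
Let $\Omega\subset V$ be a compact neighborhood of the zero section with convex fibers. Let $\varphi$ be smooth on $\Omega$, with $\re\varphi\geqslant2\delta|w|^2$ for some $\delta>0$, and $\varphi=\varphi_0+\bigo(|w|^3)$ where $\varphi_0$ is quadratic on the fibers. Let $b$ be a smooth $\End A$-valued function supported in the interior of $\Omega$. Then there are amplitudes $c_r$ of weight $r$, with $c_0=b(0)$, such that for every $m$, on all of $V$,
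$$\Bigl|e^{-k\varphi}b-e^{-k\varphi_0}\sum_{r<m}c_r\Bigr|\leqslant C_mk^{-m/2}e^{-\delta k|w|^2}.$$
\end{lemme}

\begin{proof}
For $t\in[0,1]$ with $tw\in\Omega$, set
$$\varphi_t(w)=t^{-2}\varphi(tw)=\int_0^1(1-\lambda)\,\varphi''(\lambda tw)(w,w)\,d\lambda .$$
This is smooth up to $t=0$, where it equals $\varphi_0$. We have $\re\varphi_t\geqslant2\delta|w|^2$ and $\partial_t^\nu\varphi_t=\bigo(|w|^{\nu+2})$. Let $F(t)=e^{-k\varphi_t(w)}b(tw)$, extended by zero where $tw\notin\Omega$. Then $F^{(r)}(t)$ is $e^{-k\varphi_t}$ times a linear combination of products
\begin{equation}\label{eq:prod}
k^q\,(\partial_t^{\nu_1}\varphi_t)\cdots(\partial_t^{\nu_q}\varphi_t)\;\partial_t^{\nu_0}\bigl(b(tw)\bigr),\qquad\nu_1,\dots,\nu_q\geqslant1,\quad\nu_0+\dots+\nu_q=r.
\end{equation}
In particular $q\leqslant r$. At $t=0$, such a product is $k^q$ times a homogeneous polynomial of degree $r+2q$. So $c_r=e^{k\varphi_0}F^{(r)}(0)/r!$ is an amplitude of weight $r$. For any $t$, the product is $\bigo(k^q|w|^{r+2q})$, so $|F^{(m)}(t)|\leqslant Ck^{-m/2}e^{-\delta k|w|^2}$ as in \eqref{eq:size}. The lemma is Taylor's formula for $F$ on $[0,1]$.
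\end{proof}

\subsection{The Gaussian integral}

Let $\Wi_r$ be the space of amplitudes of weight $r$ on $TM$. For an amplitude $c$ on $TM\oplus TM$, set
$$Bc\,(\xi)=\kn\int_{T_yM}e^{k(u-v)\cdot\bar v}\,c(\xi,\eta)\,d\eta ,$$
with $d\eta$ the Euclidean measure. We apply $B$ to an element of $\Wi_r$ by viewing it as a function of $\eta$.

\begin{lemme}\label{lem:B}
If $c$ has weight $r$, then $Bc\in\Wi_r$. On $\Wi_r$, the map $B$ is a projector onto the amplitudes that are holomorphic in $u$.
\end{lemme}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:B}
B(v^\alpha\bar v^\beta)=k^{-|\beta|}\,\partial_u^\beta u^\alpha ,
\end{equation}
since this substitution preserves the weight and does not raise the degree in $k$. For the probability measure $(k/2\pi)^ne^{-kv\cdot\bar v}d\eta$, the monomials $v^\alpha$ are orthogonal, with squared norms $\alpha!\,k^{-|\alpha|}$. Expanding $e^{ku\cdot\bar v}$ gives \eqref{eq:B} for $\beta=0$. Differentiating in $u$ gives the general case.
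\end{proof}

\section{The operator $P$}\label{sec:P}

For $a\in\Wi_r$, define a kernel supported in $\{d<\epsilon\}$ by
$$\Op(a)(x,y)=\kn\rho(|\xi|)\,e^{-k|\xi|^2/4}\,\tau_k(x,y)\,a(\xi).$$
Thus $P=\Op(1)$, and $\Op(a)=\bigo(k^{n-r/2})$ by \eqref{eq:size}. Let $\Wi=\prod_r\Wi_r$ be the space of formal series $a=\sum a_r$. For a family $K$ of smooth kernels, we write $K\sim a$ if
$$K=\sum_{r<m}\Op(a_r)+\bigo(k^{n-m/2})\qquad\text{for every }m.$$

\begin{prop}\label{prop:P}
There are linear maps $\widehat P_s:\Wi_r\to\Wi_{r+s}$, with $\widehat P_0=B$, such that the endomorphism $\widehat P=\sum_{s\geqslant0}\widehat P_s$ of $\Wi$ satisfies
$$K\sim a\quad\Longrightarrow\quad PK\sim\widehat Pa .$$
\end{prop}

\begin{proof}
The integral $\int|P(x,z)|\,\mu(z)$ is bounded uniformly in $x$ and $k$, so composing with $P$ preserves $\bigo(k^p)$. We may therefore assume $K=\Op(a)$ with $a\in\Wi_r$. Then $PK$ vanishes for $d(x,y)\geqslant2\epsilon$. For $|\xi|<2\epsilon$, Lemma \ref{lem:triangle} gives
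\begin{equation}\label{eq:PK}
(PK)(x,y)=\Bigl(\frac k{2\pi}\Bigr)^{2n}\tau_k(x,y)\int_{T_yM}e^{-k\varphi(w)}\,b(w)\,a(\eta)\,d\eta .
\end{equation}
Here, with $\exp_y^*\mu=J\,d\eta$,
$$b(w)=\rho(d(x,z))\,\rho(|\eta|)\,J(\eta)\;\tau^A(y,x)\tau^A(x,z)\tau^A(z,y).$$
This function is supported in the interior of $\Omega$, and $b(0)=\id$. Insert the expansion of Lemma \ref{lem:taylor} in \eqref{eq:PK}. By \eqref{eq:size}, the remainder contributes
$$\bigo\Bigl(k^{2n-m/2}\int e^{-\delta k|\eta|^2}|a(\eta)|\,d\eta\Bigr)=\bigo\bigl(k^{n-(m+r)/2}\bigr).$$
Since $\varphi_0=\frac14|\xi|^2-(u-v)\cdot\bar v$, the term $c_s$ contributes
$$\kn e^{-k|\xi|^2/4}\,\tau_k(x,y)\,B(c_sa)(\xi).$$
Multiplying this by $\rho(|\xi|)$ changes it by $\bigo(k^{-\infty})$. So we can take $\widehat P_sa=B(c_sa)$, which lies in $\Wi_{r+s}$ by Lemma \ref{lem:B}.
\end{proof}

\section{Existence of the projector}\label{sec:proj}

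Let $\chi$ be the indicator function of $(1/2,\infty)$ and let $\Pi=\chi(P)$. Since $P$ is compact and self-adjoint, $\Pi$ is an orthogonal projector of finite rank. Its image $\Hi_k$ consists of smooth sections, because the kernel of $P$ is smooth.

\subsection{Step 1: two bounds on the kernel}

Let $S$ be self-adjoint with a smooth kernel, and view $S_y=S(\cdot,y)$ as a map from $A_{k,y}$ to $L^2(M,A_k)$. If $R$ is bounded on $L^2$, then
\begin{equation}\label{eq:CS}
(SRS)(x,y)=S_x^*RS_y,\qquad\text{so}\qquad|(SRS)(x,y)|\leqslant\|R\|\,\|S_x\|\,\|S_y\| .
\end{equation}
In local frames, $y\mapsto S_y$ is smooth. So the derivatives of $SRS$ obey the same bound, with $S_x$ and $S_y$ replaced by their derivatives.

\begin{lemme}\label{lem:deriv}
$\Pi$ is in $\bigoinf(k^n)$.
\end{lemme}

\begin{proof}
Write $\chi(t)=t^2h(t)$ with $0\leqslant h\leqslant4$, so that $\Pi=P\,h(P)\,P$. By \eqref{eq:def}, the derivatives of order $q$ of $P$ are $\bigo(k^{n+q}e^{-kd^2/4})$. Hence those of $P_y$ have norm $\bigo(k^{n/2+q})$, and \eqref{eq:CS} applies.
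\end{proof}

For $N\geqslant1$, let $\chi_N$ be the polynomial of degree less than $4N$ such that $t^{2N}$ divides $\chi_N$ and $(1-t)^{2N}$ divides $1-\chi_N$. It exists by the Chinese remainder theorem. Put $Q=P-P^2$.

\begin{lemme}\label{lem:interp}
$\sup|\Pi-\chi_N(P)|\leqslant C_N\sup|Q^N|^2$, where $C_N$ depends only on $N$ and the volume of $M$.
\end{lemme}

\begin{proof}
We have $\chi-\chi_N=(t-t^2)^{2N}h_N$ with $h_N$ bounded on the whole real line. Indeed, the quotient is bounded near $0$ and $1$ by the divisibility conditions, and at infinity by the degree condition. Apply \eqref{eq:CS} to $\Pi-\chi_N(P)=Q^Nh_N(P)\,Q^N$.
\end{proof}

\subsection{Step 2: the formal expansion}

\begin{prop}\label{prop:formal}
There is $a\in\Wi$ with $a_0=1$ such that $\Pi\sim a$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:P}, $q(P)P\sim q(\widehat P)1$ for every polynomial $q$. Since $B^2=B$, the map $\widehat Q=\widehat P-\widehat P^2$ raises the weight by at least one. So the series $\widehat Q^{N-1}(1-\widehat P)1$ has no term of weight less than $N-1$, and $Q^N=\bigo(k^{n-(N-1)/2})$. Lemma \ref{lem:interp} gives
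\begin{equation}\label{eq:approx}
\Pi=\chi_N(P)+\bigo(k^{2n+1-N}).
\end{equation}
Write $\chi_N=t\,q_N$, so that $\chi_N(P)\sim q_N(\widehat P)1$. For $N'\geqslant N$, the difference $q_{N'}-q_N$ is divisible by $(t-t^2)^{2N-1}$. Hence $q_{N'}(\widehat P)1$ and $q_N(\widehat P)1$ have the same terms of weight less than $2N-1$. These terms define a series $a$. Taking $N=n+m+1$ in \eqref{eq:approx}, we get $\Pi=\sum_{r<m}\Op(a_r)+\bigo(k^{n-m/2})$. Finally $B1=1$, so $a_0=q_N(B)1=q_N(1)=1$.
\end{proof}

\subsection{Step 3: the coefficients $\sigma_\ell$}\label{sec:borel}

It remains to collect the powers of $k$. Write $a_r=\sum_\ell k^{-\ell}p_{r,\ell}$, where $p_{r,\ell}$ has degree $r-2\ell$ and is zero unless $-r\leqslant\ell\leqslant r/2$. For each $\ell$, Borel's lemma gives a smooth function $F_\ell$ on $TM$, supported in $\{|\xi|\leqslant\epsilon/2\}$, with Taylor series $\sum_rp_{r,\ell}$ along the zero section. Explicitly, $F_\ell=\sum_r\rho(\lambda_r|\xi|)\,p_{r,\ell}$ with $\lambda_r\geqslant2$ increasing fast enough. Define
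$$\sigma_\ell(x,y)=\tau^A(x,y)\,F_\ell(\xi),$$
extended by zero. Then $\sigma_0(y,y)=a_0=\id$. For $\ell<0$, only the indices $r\geqslant-\ell$ occur, and they have degree $r-2\ell\geqslant-3\ell$. This proves (ii).

The amplitudes $a_0,\dots,a_m$ involve only the indices $\ell\in[-m,m/2]$. For such $\ell$,
$$k^{-\ell}e^{-k|\xi|^2/4}\Bigl|F_\ell-\rho(|\xi|)\sum_{r\leqslant m}p_{r,\ell}\Bigr|\leqslant Ck^{-\ell}e^{-k|\xi|^2/4}|\xi|^{m+1-2\ell}\leqslant C'k^{-(m+1)/2}.$$
Also $E^k\sigma_\ell=e^{-k|\xi|^2/4}\tau_kF_\ell$, because $\rho(|\xi|)=1$ on the support of $F_\ell$. So \eqref{eq:main} follows from Proposition \ref{prop:formal}. With Lemmas \ref{lem:E} and \ref{lem:deriv}, this proves Theorem \ref{theo:main}. \qed

\section{Toeplitz operators}\label{sec:toep}

\subsection{Symbolic calculus}

Let $\Fa_r$ be the space of families $K$ such that $K\sim a$ for a series with no term of weight less than $r$. We call $a_r$ the \emph{symbol} of $K$. It is determined by $K$, as one sees by evaluating at $(\exp_y(k^{-1/2}\xi),y)$ and letting $k\to\infty$. If $K_s\in\Fa_s$ and $K=\sum_{r\leqslant s<m}K_s+\bigo(k^{n-m/2})$ for every $m$, then adding the series shows that $K\in\Fa_r$, with the symbol of $K_r$. We use this to argue term by term.

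\begin{lemme}\label{lem:taylor2}
Let $b=\sum_{\ell\in\Z\cap[-r,r/2]}k^{-\ell}b_\ell$, where each $b_\ell$ is as in Lemma \ref{lem:taylor} and $b_\ell=p_\ell+\bigo(|w|^{r-2\ell+1})$, with $p_\ell$ a homogeneous polynomial of degree $r-2\ell$. Then the expansion of Lemma \ref{lem:taylor} holds for $b$, and it starts in weight $r$ with $\sum k^{-\ell}p_\ell$.
\end{lemme}

\begin{proof}
Apply Lemma \ref{lem:taylor} to $b_\ell$. At $t=0$, the product \eqref{eq:prod} vanishes unless $\nu_0\geqslant r-2\ell$. So $c_s$ is zero for $s<r-2\ell$, equals $p_\ell$ for $s=r-2\ell$, and has degree at most $s-r+2\ell$ in $k$. Then $k^{-\ell}c_s$ has degree at most $s-r+\ell\leqslant s+2\ell$ in $k$, so it is an amplitude of weight $s+2\ell$.
\end{proof}

\begin{lemme}\label{lem:anyE}
Let $E'$ be any section satisfying (i). For $\ell\in\Z\cap[-r,r/2]$, let $\sigma_\ell$ vanish to order $r-2\ell$ on the diagonal, and let $p_\ell$ be the Taylor term of that degree of $\xi\mapsto\tau^A(y,x)\sigma_\ell(x,y)$. Then $(k/2\pi)^n(E')^k\sum k^{-\ell}\sigma_\ell$ is in $\Fa_r$, with symbol $\sum k^{-\ell}p_\ell$.
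\end{lemme}

\begin{proof}
Near the diagonal, $E'=e^\psi E$ with $\psi(y,y)=0$. Suppose $\psi$ vanishes to order $q\in\{1,2\}$, and let $\psi_q(\xi)$ be its Taylor term of degree $q$. By (i), $\psi_q$ is holomorphic in $u$ and $\overline{\psi_q(\xi)}=\psi_q(-\xi)$, so $\psi_q=0$. Hence $\psi=\bigo(|\xi|^3)$. Cutting off the $\sigma_\ell$ near the diagonal costs $\bigo(k^{-\infty})$. Now apply Lemma \ref{lem:taylor2} with $\varphi=\frac14|\xi|^2-\psi$ on a small ball bundle of $TM$.
\end{proof}

Consequently, every family $\Pi$ as in Theorem \ref{theo:main} is in $\Fa_0$ with symbol $1$, since the term of index $\ell$ in \eqref{eq:main} lies in $\Fa_{\max(-\ell,2\ell)}$.

\begin{prop}\label{prop:calculus}
Let $K\in\Fa_r$ and $K'\in\Fa_s$ have symbols $a$ and $a'$.
\begin{itemize}
\item[(a)] $K^*$ is in $\Fa_r$, with symbol $a(-\xi)^*$.
\item[(b)] If $G(x,y)\in\End A_x$ is smooth and vanishes to order $q$ on the diagonal, with Taylor term $G_q(\xi)$, then the kernel $G(x,y)K(x,y)$ is in $\Fa_{r+q}$, with symbol $G_qa$.
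\item[(c)] $KK'$ is in $\Fa_{r+s}$, with symbol $a\star a'=B\bigl(a(\xi-\eta)\,a'(\eta)\bigr)$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume $K=\Op(a)$ and $K'=\Op(a')$. In (c), the remainders lose at most a factor $k^n$, which is harmless because their order is arbitrary. Write $a=\sum k^{-\ell}p_\ell$. Up to $\bigo(k^{-\infty})$, the kernel $\Op(a)$ has the form of Lemma \ref{lem:anyE}, with $\sigma_\ell=\rho\,\tau^Ap_\ell$. So do the kernels in (a) and (b), and the lemma gives their symbols.

For (c), the kernel of $KK'$ is \eqref{eq:PK} with $a'$ in place of $a$ and $\sum k^{-\ell}b_\ell$ in place of $b$. Here $b_\ell$ is obtained from $b$ by inserting $p_\ell(\exp_z^{-1}x)$ between the last two parallel transports. By \eqref{eq:geod}, $b_\ell=p_\ell(\xi-\eta)+\bigo(|w|^{r-2\ell+1})$. Conclude as in Proposition \ref{prop:P}, using Lemma \ref{lem:taylor2}.
\end{proof}

\begin{rem}
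The expansion \eqref{eq:main} can be written with any $E'$ satisfying (i). Indeed, for $a\in\Wi_r$, the kernel $(k/2\pi)^n\rho\,(E')^k\tau^Aa$ is in $\Fa_r$ with symbol $a$. Subtracting such kernels successively expands $\Pi$ in terms of them, and Section \ref{sec:borel} then applies. \qed
\end{rem}

\begin{rem}
The algebra of \cite{Ch16} is $\Fa_0\cap\bigoinf(k^n)$. The derivative bound also passes to products. A product is in $\bigoinf(k^{2n})$, and the remainder $R$ of its expansion with $m=2n$ is $\bigo(1)$. The local interpolation inequality $\|R\|_{\mathcal C^q}^2\leqslant C\|R\|_{\mathcal C^0}\|R\|_{\mathcal C^{2q}}$ gives $R\in\bigoinf(k^n)$, and each $\Op(a_r)$ is in $\bigoinf(k^n)$. \qed
\end{rem}

\subsection{Proof of Theorem \ref{theo:toep}}

Since $\|\Pi_y\|^2=|\Pi(y,y)|$, the bound \eqref{eq:CS} shows that any $T$ with $T=\Pi T\Pi$ satisfies
\begin{equation}\label{eq:kernelnorm}
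|T(x,y)|^2\leqslant\|T\|^2\,|\Pi(x,x)|\,|\Pi(y,y)| .
\end{equation}
By Proposition \ref{prop:calculus}, $\Pi f\Pi$ is in $\Fa_0$ with symbol $f$. So a Toeplitz operator with $f_0=\dots=f_{\ell-1}=0$ is in $\Fa_{2\ell}$ with symbol $k^{-\ell}f_\ell$, the remainders being controlled by \eqref{eq:kernelnorm}. Amplitudes of odd weight vanish at $\xi=0$, hence
$$T(y,y)=\kn k^{-\ell}\bigl(f_\ell(y)+\bigo(k^{-1})\bigr).$$
This formula for $T$ and for $\Pi$, inserted in \eqref{eq:kernelnorm}, bounds $\|T\|$ from below. The inequality $\|\Pi f\Pi\|\leqslant\sup|f|$ bounds it from above. We obtain $\|T\|=k^{-\ell}\sup|f_\ell|+\bigo(k^{-\ell-1})$. Together with Borel's lemma, this proves (a).

Conversely, let $T=\Pi T\Pi$ be in $\Fa_r$ with symbol $a$. Then $a=1\star a=Ba$ is holomorphic in $u$. The same holds for the symbol $a(-\xi)^*$ of $T^*$, so $a$ does not depend on $\xi$. If $r$ is odd, this forces $T\in\Fa_{r+1}$. If $r=2\ell$, then $a=k^{-\ell}f_\ell$ and $T-k^{-\ell}\Pi f_\ell\Pi\in\Fa_{r+1}$. By induction and Borel's lemma, $T$ differs from some $\Pi f(\cdot,k)\Pi$ by an operator whose kernel, and hence whose norm, is $\bigo(k^{-\infty})$. So the Toeplitz operators are exactly the $T\in\Fa_0$ with $T=\Pi T\Pi$. They form an algebra, and principal symbols multiply because $f\star g=fg$ in weight zero.

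Finally, let $f$ and $g$ be scalar. They commute with all the lower coefficients of $T$ and $S$, so we may take $T=\Pi f\Pi$ and $S=\Pi g\Pi$. We have
$$TS-\Pi fg\Pi=\bigl(\Pi[f,\Pi]\bigr)\bigl([g,\Pi]\Pi\bigr).$$
The commutator $[f,\Pi]$ has kernel $(f(x)-f(y))\Pi(x,y)$, so it is in $\Fa_1$ with symbol $df(\xi)=f_u\cdot u+f_{\bar u}\cdot\bar u$. By \eqref{eq:B}, the two factors have symbols $f_u\cdot u$ and $g_{\bar u}\cdot\bar u$, and their product has symbol $-k^{-1}f_u\cdot g_{\bar u}$. The principal symbol of $ik[T,S]$ is therefore $-i(f_u\cdot g_{\bar u}-g_u\cdot f_{\bar u})=\{f,g\}$. \qed

\end{document}
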